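\documentclass{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{letteredtheorem}{Theorem}
\renewcommand{\theletteredtheorem}{\Alph{letteredtheorem}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\1}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cb}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[The $A_2$ theorem for matrix weights]{The $A_2$ theorem for matrix weights:\\ condition numbers and the Muckenhoupt hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The matrix $A_2$ conjecture is known to be false: a Calder\'on--Zygmund operator on $L^2(W)$ can have norm of order $[W]_{A_2}^{3/2}$. We determine to what extent it is nevertheless true. If the matrices $W(x)$ have condition number at most $\kappa$, the optimal bound is
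\[
[W]_{A_2}+[W]_{A_2}^{1/2}\min\{[W]_{A_2},\log\kappa\}.
\]
Thus the linear bound holds for $\kappa\le\exp([W]_{A_2}^{1/2})$, and this threshold is sharp. With no restriction on $\kappa$, we show that the linear bound is restored by an arbitrarily small step along the hierarchy of matrix Muckenhoupt conditions studied by S.~Kakaroumpas, T.~H.~Nguyen and D.~Vardakis. Both results are proved for all exponents and for bilinear convex body sparse forms of limited range, so they also apply beyond Calder\'on--Zygmund theory.
\end{abstract}

\maketitle
\tableofcontents

\section*{Notation}

\begin{tabular}{ll}
$p'$ & conjugate exponent of $p$;\\
$|\xi|$, $\xi\cdot\eta$ & Euclidean norm and Hermitian product in $\C^d$;\\
$|A|$ & operator norm of a matrix $A$;\\
$\av{h}_Q$, $\av{h}_{r,Q}$ & the averages $\fint_Qh\,d\mu$ and $(\fint_Q|h|^r\,d\mu)^{1/r}$;\\
$\cb{f}_{r,Q}$ & the convex body $\{\av{\varphi f}_Q:\varphi\text{ scalar},\ \av{\varphi}_{r',Q}\le1\}$;\\
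$|K\cdot K'|$ & $\sup\{|\xi\cdot\eta|:\xi\in K,\ \eta\in K'\}$.
\end{tabular}

\medskip
Constants in $\lesssim$ and $\simeq$ may depend on $d,p,p_0,q_0$ and the sparseness parameter. In statements about an operator they may also depend on that operator and on the ambient space. They never depend on the weight or on the parameter $t$ below.

\section{Introduction}

A $d\times d$ \emph{matrix weight} is a locally integrable function $W$ with positive definite values. It defines the norm $\|f\|_{L^p(W)}=\|W^{1/p}f\|_{L^p}$ on $\C^d$-valued functions. S.~Treil and A.~Volberg \cite{TV} proved that the Hilbert transform is bounded on $L^2(W)$ exactly when
\[
[W]_{A_2}:=\sup_Q\fint_Q\fint_Q|W(x)^{1/2}W(y)^{-1/2}|^2\,dy\,dx<\infty .
\]
For $d=1$, the $A_2$ theorem of T.~Hyt\"onen \cite{Hyt} bounds every Calder\'on--Zygmund operator on $L^2(W)$ by a multiple of $[W]_{A_2}$. The \emph{matrix $A_2$ conjecture} predicted the same for all $d$.

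F.~Nazarov, S.~Petermichl, S.~Treil and A.~Volberg \cite{NPTV} obtained the bound $[W]_{A_2}^{3/2}$, and D.~Cruz-Uribe, J.~Isralowitz and K.~Moen \cite{CIM} found its analog for $p\ne2$. Then K.~Domelevo, S.~Petermichl, S.~Treil and A.~Volberg \cite{DPTV} disproved the conjecture by showing that the power $3/2$ is attained by the Hilbert transform. Sharpness has since been established for all $p$ by Y.~Jiao, X.~Quan, L.~Wu and G.~Xie \cite{JQWX}, and for non-degenerate convolution operators by F.~Bu, D.~Yang and W.~Yuan \cite{BYY}.

A similar gap between scalar and matrix estimates appears beyond Calder\'on--Zygmund theory. Throughout, we fix $1\le p_0<p<q_0\le\infty$ and set
\begin{equation}\label{eq:exponents}
\frac1a=\frac1{p_0}-\frac1p,\qquad \frac1b=\frac1p-\frac1{q_0}=\frac1{q_0'}-\frac1{p'},\qquad
\gamma=\max\Big\{\frac ap,\frac b{p'}\Big\},\qquad V=W^{1/p}.
\end{equation}
The Calder\'on--Zygmund case is $(p_0,q_0)=(1,\infty)$, where $a=p'$ and $b=p$. For a sparse collection $\cS$, let
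\[
\Lambda_\cS(f,g)=\sum_{Q\in\cS}\Lambda_Q(f,g),\qquad
\Lambda_Q(f,g)=\mu(Q)\,\big|\cb{f}_{p_0,Q}\cdot\cb{g}_{q_0',Q}\big|,
\]
and let $\|\Lambda_\cS\|_W$ be the best constant in $\Lambda_\cS(f,g)\le C\|Vf\|_{L^p}\|V^{-1}g\|_{L^{p'}}$. These forms dominate Calder\'on--Zygmund operators \cite{NPTV}. S.~Kakaroumpas, T.~H.~Nguyen and D.~Vardakis \cite{KNV} showed that they also dominate the non-kernel operators of F.~Bernicot, D.~Frey and S.~Petermichl \cite{BFP}. See A.~Laukkarinen \cite{Lau} and A.~Laukkarinen and E.~Lorist \cite{LL} for further domination results.

For $t\ge1$ we define
\begin{equation}\label{eq:char}
[W]_t=\sup_Q\bigg(\fint_Q\Big(\fint_Q|V(x)^tV(y)^{-t}|^{a/t}\,d\mu(y)\Big)^{b/a}d\mu(x)\bigg)^{1/b}.
\end{equation}
The Cordes inequality \cite{Cor} says that $|A^tB^t|^{1/t}$ is nondecreasing in $t$ for positive definite $A,B$. Hence so is $[W]_t$. For scalar or diagonal weights it does not depend on $t$.

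If $t(1/a+1/b)\le1$, then $[W]_t^b$ is the two-exponent characteristic $[V^b]_{A_{(a/t)',b/t}}$ of \cite{KNV}. So \eqref{eq:char} is their hierarchy of Muckenhoupt conditions, continued to all $t\geq1$. They showed that its levels are distinct for $2\times2$ weights. The level $t=1$ is the usual one: in the Calder\'on--Zygmund case $[W]_1^p=[W]_{A_p}$. In this notation the known estimates read as follows.

\begin{letteredtheorem}[\cite{BFP}]\label{thm:A}
If $d=1$, then $\|\Lambda_\cS\|_W\lesssim[W]_1^{1+\gamma}$.
\end{letteredtheorem}

\begin{letteredtheorem}[{\cite[Theorem 1.3]{KNV}}]\label{thm:B}
For every $d$, one has $\|\Lambda_\cS\|_W\lesssim[W]_1^{1+a/p+b/p'}$.
\end{letteredtheorem}

The counterexamples show that the scalar estimate cannot hold for all matrix weights. They leave open for which matrix weights it does hold, and what it takes for a weight to violate it.

\subsection{Main results}

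We give two answers. The first involves the \emph{condition number}
\[
\kappa(W)=\operatorname*{ess\,sup}_x|W(x)|\,|W(x)^{-1}|\in[1,\infty],
\]
and the second involves the hierarchy. We state them first in the classical setting.

\begin{thm}\label{thm:main}
Let $T$ be a Calder\'on--Zygmund operator on $\R^n$ and $W$ a $d\times d$ matrix weight.
\begin{enumerate}
\item One has
\[
\|T\|_{L^2(W)}\lesssim[W]_{A_2}+[W]_{A_2}^{1/2}\min\{[W]_{A_2},\log\kappa(W)\}.
\]
For the Hilbert transform and $d\ge2$, this is optimal for all sizes of $[W]_{A_2}$ and $\log\kappa(W)$.
\item For every $t>1$,
\[
\|T\|_{L^2(W)}\lesssim\frac{t}{t-1}\,\sup_Q\fint_Q\fint_Q|W(x)^{t/2}W(y)^{-t/2}|^{2/t}\,dy\,dx .
\]
\end{enumerate}
\end{thm}

By part (1), the matrix $A_2$ conjecture is true for all weights with $\kappa(W)\le\exp([W]_{A_2}^{1/2})$. It fails if the exponent is allowed to be of larger order, and the power $3/2$ requires $\kappa(W)\ge\exp(c[W]_{A_2})$. For comparison, replacing $W$ by its trace gives only $\kappa(W)^{1/2}[W]_{A_2}$.

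By part (2), the conjecture is true at every level of the hierarchy except $t=1$. For instance, $t=2$ gives a bound linear in $\sup_Q\fint_Q\fint_Q|W(x)W(y)^{-1}|$. Each part reduces to the $A_2$ theorem when $d=1$.

Theorem \ref{thm:main} is a special case of the next three results. Put
\[
\Phi(R,m)=R^{1+\gamma}+R\,\min\{m,R^a\}^{1/p}\min\{m,R^b\}^{1/p'},\qquad R,m\ge1.
\]
A collection of sets is \emph{nested} if any two of its members are disjoint or one contains the other. Theorems \ref{thm:cond} and \ref{thm:hier} hold for nested sparse collections $\cS$ in any measure space, with the supremum in \eqref{eq:char} taken over $\cS$.

\begin{thm}\label{thm:cond}
For every matrix weight, $\|\Lambda_\cS\|_W\lesssim\Phi\big([W]_1,\,1+\log\kappa(W)\big)$.
\end{thm}

\begin{thm}\label{thm:sharp}
Let $d\ge2$ and $R,m\ge1$. There are a $d\times d$ matrix weight $W$ on $\R$ and a $\frac12$-sparse collection $\cS$ of dyadic intervals such that
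\[
[W]_1\lesssim R,\qquad\log\kappa(W)\lesssim m,\qquad\|\Lambda_\cS\|_W\gtrsim\Phi(R,m).
\]
If $(p_0,q_0)=(1,\infty)$, the Hilbert transform also has norm $\gtrsim\Phi(R,m)$ on $L^p(W)$.
\end{thm}

\begin{thm}\label{thm:hier}
For every $t>1$ and every matrix weight, $\|\Lambda_\cS\|_W\lesssim t'\,[W]_t^{1+\gamma}$.
\end{thm}

Theorem \ref{thm:cond} contains Theorems \ref{thm:A} and \ref{thm:B} as the cases $\kappa=1$ and $\kappa=\infty$. For large $m$, Theorem \ref{thm:sharp} shows that the exponent in Theorem \ref{thm:B} is sharp. For sparse forms, this confirms the quantitative part of the expectation stated in \cite[Section 5.4]{KNV}. For the Hilbert transform, the case of large $m$ is the result of \cite{DPTV,JQWX}.

When $p_0>1$, the weights considered in \cite{Lau} lie at the level $t=p_0>1$. So the scalar theorem of \cite{BFP} holds for them with the same exponent. Let $[W]_{RH}$ be the supremum, over $\xi\ne0$, of the scalar $RH_{(q_0/p)'}$ characteristics of $|W^{p_0/p}\xi|^{p/p_0}$. It equals $1$ if $q_0=\infty$.

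\begin{cor}\label{cor:BFP}
Let $p_0>1$, and let $T$ be an operator on $\R^n$ dominated by the forms $\Lambda_\cS$. Then
\[
\|T\|_{L^p(W)}\lesssim\big([W]_{A_{p/p_0}}[W]_{RH}\big)^{\max\left\{\frac1{p-p_0},\frac{q_0-1}{q_0-p}\right\}}.
\]
\end{cor}

We prove Theorem \ref{thm:hier} in Section \ref{sec:hier}. For $t>1$, a Doob-type inequality survives even when an arbitrary direction in $\C^d$ is chosen on each cube. Theorem \ref{thm:cond} is proved in Section \ref{sec:cond}. The scalar bound can fail only if $f$ and $g$ stay concentrated on the same cubes for many generations. This forces the averages of both $W$ and $W^{-1}$ to change shape, and a determinant argument limits the number of such changes to about $\log\kappa(W)$. Section \ref{sec:sharp} contains the examples.

Several ingredients come from earlier work. Lemma \ref{lem:scalar} is the scalar argument of D.~Cruz-Uribe, J.~M.~Martell and C.~P\'erez \cite{CMP}, in the form developed in \cite{Moe,BFP}. The use of $\log\det$ as a potential for matrix averages goes back to \cite{TV}. Condition numbers were shown to govern a matrix bilinear Carleson embedding by K.~Domelevo, S.~Petermichl and K.~A.~\v{S}kreb \cite{DPS}. Our examples use triangular weights to produce a commutator, as in \cite{GPTV}. They rotate the weight slightly at each generation, as in \cite{DPTV,JQWX}, and they are built on a Cantor set, a device also used in \cite{BYY}.

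\section{Set up and context of the problem}

\subsection{Sparse collections}

A collection $\cS$ of sets of finite positive measure is \emph{$\eta$-sparse} if there are pairwise disjoint sets $F_Q\subseteq Q$ with $\mu(F_Q)\ge\eta\mu(Q)$. We call its members cubes. By monotone convergence, it suffices to prove the upper bounds for finite nested collections.

In such a collection $\cT$, the \emph{roots} are the maximal cubes. The \emph{$\cT$-children} of $P$ are the maximal cubes of $\cT$ strictly inside $P$. Generations are counted from the roots.

Given a measure $\nu$, we say that $\cT$ is \emph{$M$-Carleson for $\nu$} if
\[
\sum_{Q\in\cT,\,Q\subseteq P}\nu(Q)\le M\nu(P)\qquad\text{for all }P\in\cT .
\]
Summing over maximal cubes, the same then holds for any measurable set $P$. The total measure of the $k$-th generation below $P$ is nonincreasing in $k$, so it is at most $M\nu(P)/k$. Sorting the generations modulo $\lceil4M\rceil$ therefore splits $\cT$ into $\lceil4M\rceil$ subcollections, in each of which the children of any cube $P$ have total measure at most $\nu(P)/4$. This splitting does not depend on $\nu$.

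An $\eta$-sparse collection is $\eta^{-1}$-Carleson for $\mu$. In Sections \ref{sec:hier} and \ref{sec:cond} we may thus assume that the $\cS$-children of each $Q\in\cS$ have total measure at most $\mu(Q)/2$. We let $E_Q$ be $Q$ with its $\cS$-children removed. The sets $E_Q$ are pairwise disjoint, and $\mu(E_Q)\ge\mu(Q)/2$.

\subsection{Reducing operators}

Let $1\le t\le\min\{a,b\}$ and $[W]_t<\infty$. John's ellipsoid theorem (see \cite{Gol}) provides positive definite matrices $U_Q,\Sigma_Q$ with
\[
|U_Q\xi|\simeq\av{V^t\xi}_{b/t,Q},\qquad|\Sigma_Q\xi|\simeq\av{V^{-t}\xi}_{a/t,Q}\qquad(\xi\in\C^d).
\]
Summing over columns, we may replace $\xi$ by a matrix. Hence
\begin{equation}\label{eq:red}
\av{V^t\Sigma_Q}_{b/t,Q}\simeq\av{U_QV^{-t}}_{a/t,Q}\simeq|U_Q\Sigma_Q|,\qquad\sup_Q|U_Q\Sigma_Q|\simeq[W]_t^t .
\end{equation}
For $t=1$, average the inequality $|\xi\cdot\eta|\le|V\xi||V^{-1}\eta|$ and use $1/a+1/b\le1$. This gives
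\begin{equation}\label{eq:redlow}
|U_Q^{-1}\Sigma_Q^{-1}|\lesssim1 .
\end{equation}
By \eqref{eq:red}, the problem is symmetric under the exchange
\[
(f,V,p,p_0,a)\longleftrightarrow(g,V^{-1},p',q_0',b).
\]
The words ``by symmetry'' will refer to this exchange. Finally, for any positive definite matrix $B$,
\begin{equation}\label{eq:pair}
\Lambda_Q(f,g)\le\mu(Q)\av{Bf}_{p_0,Q}\av{B^{-1}g}_{q_0',Q}.
\end{equation}

\subsection{A scalar lemma}

\begin{lem}\label{lem:scalar}
Let $v$ be a positive function on $Q\in\cS$. Suppose that the numbers $\sigma\ge\av{v^{-a}}_Q$ and $u\ge\av{v^b}_Q$ satisfy $\sigma^{1/a}u^{1/b}\lesssim\rho$. Then
\[
\mu(Q)\,\sigma^{1/p}u^{1/p'}\lesssim\rho^\gamma\Big(\int_{E_Q}v^{-a}\,d\mu\Big)^{1/p}\Big(\int_{E_Q}v^{b}\,d\mu\Big)^{1/p'}.
\]
\end{lem}

\begin{proof}
By Chebyshev's inequality, $v^{-a}\le8\sigma$ and $v^b\le8u$ on a subset of $E_Q$ of measure at least $\mu(Q)/4$. On this subset, $X=\sigma^{1/a}v$ and $Y=u^{1/b}v^{-1}$ satisfy $X,Y\gtrsim1$ and $XY\lesssim\rho$. So $X^{a/p}Y^{b/p'}\lesssim\rho^\gamma$, that is,
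\[
\sigma^{1/p}u^{1/p'}\lesssim\rho^\gamma v^{-a/p}v^{b/p'}.
\]
Integrate over the subset and apply H\"older's inequality.
\end{proof}

\subsection{The operators}\label{subsec:operators}

Let the ambient space be $\R^n$ or a doubling metric measure space. We say that $T$ is \emph{dominated by the forms $\Lambda_\cS$} if the following holds, with $C$ and $\eta$ fixed. For all bounded $f,g$ with bounded support there is an $\eta$-sparse collection $\cS$ of cubes, balls or dilated dyadic sets such that
\[
\Big|\int Tf\cdot g\,d\mu\Big|\le C\Lambda_\cS(f,g).
\]
Calder\'on--Zygmund operators with Dini kernels have this property for $(p_0,q_0)=(1,\infty)$, by \cite{NPTV}. The operators of \cite{BFP} have it by \cite[Theorem 1.2]{KNV}. For sublinear operators one uses the convex body valued extension defined there.

Each set of $\cS$ lies in a set of comparable measure from one of finitely many dyadic systems \cite{HK}. So $\Lambda_\cS$ is bounded by finitely many forms over nested sparse collections. The characteristics \eqref{eq:char} over dyadic sets are bounded by those over cubes or balls. By duality, the bounds in Theorems \ref{thm:cond} and \ref{thm:hier} thus hold for $\|T\|_{L^p(W)}$.

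Taking $p=a=b=2$, we see that Theorem \ref{thm:main} follows from Theorems \ref{thm:cond}, \ref{thm:sharp} and \ref{thm:hier}.

\section{Matrix weighted bounds inside the hierarchy}\label{sec:hier}

In this section we prove Theorem \ref{thm:hier}. Since $[W]_t$ is nondecreasing in $t$, we may assume that $1<t\le\min\{a,b\}$.

\subsection{A maximal inequality with varying directions}

The next lemma is the only place where $t>1$ is needed. No relation between the vectors $e_Q$ is assumed.

\begin{lem}\label{lem:doob}
For each $Q\in\cS$, let $e_Q$ be a unit vector and let $\sigma_Q\ge\av{|V^{-t}e_Q|^{a/t}}_Q$. Put
\[
H_Q=\sigma_Q^{-1/p_0}\av{f\cdot e_Q}_{p_0,Q}.
\]
For $i\in\mathbb Z$, let $\cM_i$ consist of the maximal cubes among those with $2^i<H_Q\le2^{i+1}$. Then
\[
\sum_i\sum_{P\in\cM_i}H_P^p\,\sigma_P\,\mu(P)\lesssim t'\,\|Vf\|_{L^p}^p .
\]
\end{lem}

\begin{proof}
Let $F=|Vf|$. Fix $P\in\cM_i$ and write
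\[
H=H_P,\qquad\xi=|V^{-1}e_P|,\qquad\omega=|V^{-t}e_P|^{1/t}.
\]
Then $|f\cdot e_P|\le F\xi$. Also $\xi\le\omega$, by Jensen's inequality for the spectral measure of $V$ at $e_P$.

We have $H^{p_0}\sigma_P\mu(P)\le\int_P(F\xi)^{p_0}\,d\mu$. The part of $P$ where $(F\xi)^{p_0}\le\frac12H^{p_0}\omega^a$ contributes at most half of the left side. If $P^*$ is the rest of $P$, it follows that
\begin{equation}\label{eq:cut}
H^p\sigma_P\mu(P)\le2\int_{P^*}H^{p-p_0}(F\xi)^{p_0}\,d\mu .
\end{equation}

We estimate the integrand at a point of $P^*$. Since $a-p_0=ap_0/p$, the inequality defining $P^*$ gives
\begin{equation}\label{eq:star}
H\omega^{a/p}\le2F\,\xi/\omega\le2F .
\end{equation}
Expand $e_P$ in an orthonormal eigenbasis of $V^{-1}$ at this point. There is an eigenvalue $\nu$ of $V^{-1}$ whose coefficient has modulus $\tau\le1$ and satisfies $\xi\le d\nu\tau$. Moreover $\nu^t\tau\le\omega^t$. Thus
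\[
\xi\le d\nu,\qquad\xi/\omega\le d(\omega/\nu)^{t-1}.
\]
Put $Z=H^p\nu^a/F^p$, and note that $a(p-p_0)/p=p_0$. The first of the two inequalities gives
\[
H^{p-p_0}(F\xi)^{p_0}\lesssim F^pZ^{1-p_0/p}.
\]
By \eqref{eq:star} we have $\omega/\nu\lesssim Z^{-1/a}$. Using \eqref{eq:star} again and then the second inequality, we get
\[
H^{p-p_0}(F\xi)^{p_0}=(H\omega^{a/p})^{p-p_0}F^{p_0}(\xi/\omega)^{p_0}\lesssim F^p(\xi/\omega)^p\lesssim F^pZ^{-p(t-1)/a}.
\]

For each $i$, a given point lies in at most one cube of $\cM_i$. For each of the $d$ eigenvalues $\nu$ at that point, $Z$ is comparable to a fixed multiple of $2^{ip}$. Hence the sum over $i$ of $\min\{Z^{1-p_0/p},Z^{-p(t-1)/a}\}$ is $\lesssim t'$. Summing \eqref{eq:cut} completes the proof.
\end{proof}

\subsection{Proving the matrix weighted bound}

\begin{proof}[Proof of Theorem \ref{thm:hier}]
Let $\rho=[W]_t$. Let $\lambda_{Q,1}^t\ge\dots\ge\lambda_{Q,d}^t$ be the eigenvalues of $U_Q$, with orthonormal eigenvectors $e_{Q,k}$. Let $v_1(x)\ge\dots\ge v_d(x)$ be the eigenvalues of $V(x)$. Expanding in the basis $(e_{Q,k})_k$, we have
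\[
\Lambda_Q(f,g)\le\sum_{k=1}^d\mu(Q)\av{f\cdot e_{Q,k}}_{p_0,Q}\av{g\cdot e_{Q,k}}_{q_0',Q}.
\]
We fix $k$ and drop it from the notation. The min-max principle for singular values and the eigenvector equation give
\[
\max\{v^t,|V^te_Q|\}\le\lambda_Q^t|V^tU_Q^{-1}|,\qquad
\max\{v^{-t},|V^{-t}e_Q|\}\le\lambda_Q^{-t}|U_QV^{-t}| .
\]
Put $u_Q=C\lambda_Q^b$ and $\sigma_Q=C(\rho/\lambda_Q)^a$, with $C$ a large constant. By \eqref{eq:red}, the number $u_Q$ dominates the averages over $Q$ of $v^b$ and $|V^te_Q|^{b/t}$. Likewise, $\sigma_Q$ dominates those of $v^{-a}$ and $|V^{-t}e_Q|^{a/t}$. Also $\sigma_Q^{1/a}u_Q^{1/b}\simeq\rho$.

Define $H_Q$ as in Lemma \ref{lem:doob}, and let $H_Q'=u_Q^{-1/q_0'}\av{g\cdot e_Q}_{q_0',Q}$. By \eqref{eq:exponents} and Lemma \ref{lem:scalar}, the $k$-th summand equals
\begin{align*}
\mu(Q)H_QH_Q'\sigma_Q^{1/p_0}u_Q^{1/q_0'}&\simeq\rho\,\mu(Q)H_QH_Q'\sigma_Q^{1/p}u_Q^{1/p'}\\
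&\lesssim\rho^{1+\gamma}\Big(H_Q^p\int_{E_Q}v^{-a}\,d\mu\Big)^{1/p}\Big((H_Q')^{p'}\int_{E_Q}v^b\,d\mu\Big)^{1/p'}.
\end{align*}
The sets $E_Q$ are disjoint, so Lemma \ref{lem:doob} yields
\[
\sum_QH_Q^p\int_{E_Q}v^{-a}\,d\mu\lesssim\sum_i\sum_{P\in\cM_i}H_P^p\int_Pv^{-a}\,d\mu\lesssim t'\|Vf\|_{L^p}^p .
\]
By symmetry, $\sum_Q(H_Q')^{p'}\int_{E_Q}v^b\,d\mu\lesssim t'\|V^{-1}g\|_{L^{p'}}^{p'}$. H\"older's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BFP}]
Put $r=p/p_0$ and $s=(q_0/p)'$, so that $b=sp$ and $a/p_0=r'$. Then
\[
[W]_{p_0}^b=[W^s]_{A_{r,sr}}\lesssim([W]_{A_r}[W]_{RH})^s .
\]
The inequality is \cite[Proposition 1.4]{KNV}, and it is an identity when $s=1$. Apply Theorem \ref{thm:hier} with $t=p_0$, and observe that $(1+\gamma)/p$ is the exponent in the statement.
\end{proof}

\section{Matrix weighted bounds in terms of the condition number}\label{sec:cond}

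In this section $t=1$, $\rho=[W]_1$ and $m=1+\log\kappa(W)$. We normalize $\|Vf\|_{L^p}=\|V^{-1}g\|_{L^{p'}}=1$. For $e\in\C^d\setminus\{0\}$ we consider the measures
\[
d\sigma_e=|V^{-1}e|^a\,d\mu,\qquad du_e=|Ve|^b\,d\mu .
\]
By \eqref{eq:red} and Chebyshev's inequality, $|\Sigma_Qe|\le|\Sigma_QV||V^{-1}e|\lesssim\rho|V^{-1}e|$ on three quarters of $Q$. Hence $\sigma_e(Q)\lesssim\rho^a\sigma_e(E_Q)$. By this and symmetry,
\begin{equation}\label{eq:carl}
\cS\text{ is }C\rho^a\text{-Carleson for every }\sigma_e\text{ and }C\rho^b\text{-Carleson for every }u_e .
\end{equation}

\subsection{Convex body energies}

For a subset $Z$ of a cube, with $\mu(Z)>0$, define
\[
\alpha(Z)=\max_{e\ne0}\bigg(\frac{\|f\cdot e\|_{L^{p_0}(Z)}}{\|V^{-1}e\|_{L^a(Z)}}\bigg)^p,\qquad
\beta(Z)=\max_{e\ne0}\bigg(\frac{\|g\cdot e\|_{L^{q_0'}(Z)}}{\|Ve\|_{L^b(Z)}}\bigg)^{p'}.
\]
By H\"older's inequality, $\alpha(Z)\le\int_Z|Vf|^p\,d\mu$. Testing with the columns of $\Sigma_Q^{-1}$ and $U_Q^{-1}$ gives
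\begin{equation}\label{eq:bodies}
\av{\Sigma_Q^{-1}f}_{p_0,Q}\lesssim\big(\alpha(Q)/\mu(Q)\big)^{1/p},\qquad
\av{U_Q^{-1}g}_{q_0',Q}\lesssim\big(\beta(Q)/\mu(Q)\big)^{1/p'}.
\end{equation}
Together with \eqref{eq:pair} for $B=\Sigma_Q^{-1}$ and \eqref{eq:red}, this implies
\begin{equation}\label{eq:crude}
\Lambda_Q(f,g)\lesssim\rho\,\alpha(Q)^{1/p}\beta(Q)^{1/p'}.
\end{equation}

For each cube $P$, fix a maximizer $e$ for $\alpha(P)$ and let $\pi_P=\sigma_e/\sigma_e(P)$. Likewise, let $\pi_P'=u_{e'}/u_{e'}(P)$ for a maximizer $e'$ for $\beta(P)$. We state the next two lemmas for $\alpha$. By symmetry they hold for $\beta$ as well.

\begin{lem}\label{lem:defect}
Let $P$ be partitioned into finitely many sets $Z$ of positive measure. Then the \emph{defect} $D=\sum_Z\alpha(Z)-\alpha(P)$ is nonnegative. Call $Z$ \emph{unbalanced} if one of the numbers $\alpha(Z)$ and $\pi_P(Z)\alpha(P)$ is more than twice the other. Then
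\[
\sum_{Z\text{ unbalanced}}\big(\alpha(Z)+\pi_P(Z)\alpha(P)\big)\lesssim D .
\]
\end{lem}

\begin{proof}
Put $\theta=p_0/p$, so that $1-\theta=p_0/a$. Let $X_Z=\alpha(Z)$ and $Y_Z=\pi_P(Z)\alpha(P)$. Testing each $\alpha(Z)$ with the maximizer for $P$ gives $\alpha(P)^\theta\le\sum_Z\alpha(Z)^\theta\pi_P(Z)^{1-\theta}$. Equivalently, $\sum_ZY_Z\le\sum_ZX_Z^\theta Y_Z^{1-\theta}$. Therefore
\[
\sum_Z\big(\theta X_Z+(1-\theta)Y_Z-X_Z^\theta Y_Z^{1-\theta}\big)\le\theta\sum_Z(X_Z-Y_Z)=\theta D .
\]
Each summand on the left is nonnegative, and it is $\gtrsim X_Z+Y_Z$ when $Z$ is unbalanced.
\end{proof}

Suppose that every cube $P$ of a collection $\cT\subseteq\cS$ is partitioned into its $\cT$-children and some further \emph{terminal} sets, with defect $D_P$. The terminal sets are pairwise disjoint, so telescoping gives
\begin{equation}\label{eq:tele}
\sum_{P\text{ root of }\cT}\alpha(P)+\sum_{P\in\cT}D_P=\sum_{Z\text{ terminal}}\alpha(Z)\le1 .
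\end{equation}

\begin{lem}\label{lem:embed}
\begin{enumerate}
\item If $\cT\subseteq\cS$ is $M$-Carleson for every $\sigma_e$, then $\sum_{Q\in\cT}\alpha(Q)\lesssim M$.
\item Let $P\in\cS$ and $\ell\ge1$. Let $\cS(P)$ consist of the cubes lying $0,\dots,\ell-1$ generations below $P$. Let $\bar\alpha(P)$ be the sum of $\alpha(Z)$ over the partition of $P$ into the sets $E_Q$, $Q\in\cS(P)$, and the cubes $\ell$ generations below $P$. Then
\[
\sum_{Q\in\cS(P)}\alpha(Q)\le\ell\,\bar\alpha(P),\qquad\sum_{Q\in\cS(P)}\pi_Q(E_Q)\alpha(Q)\lesssim\bar\alpha(P).
\]
\item One has $\sum_{Q\in\cS}\pi_Q(E_Q)\alpha(Q)\lesssim1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Split $\cT$ into $\lceil4M\rceil$ subcollections in which the children of each $P$ have total $\pi_P$-measure at most $1/4$. Work in one of them, with the complement of the children of $P$ as its terminal set. By Lemma \ref{lem:defect}, the sum of $\alpha$ over the children of $P$ is at most $\frac12\alpha(P)+CD_P$. Sum over $P$, absorb the first term, and use \eqref{eq:tele}.

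(2) Since defects are nonnegative, each generation of $\cS(P)$ contributes at most $\bar\alpha(P)$ to the first sum. For the second sum, partition each $Q$ into its $\cS$-children and $E_Q$. Lemma \ref{lem:defect} gives
\[
\pi_Q(E_Q)\alpha(Q)\le2\alpha(E_Q)+CD_Q ,
\]
and $\sum_{Q\in\cS(P)}D_Q=\bar\alpha(P)-\alpha(P)$.

(3) Sum the last displayed inequality over $\cS$ and use \eqref{eq:tele}.
\end{proof}

Combining \eqref{eq:carl}, \eqref{eq:crude} and Lemma \ref{lem:embed}(1), we obtain
\begin{equation}\label{eq:old}
\sum_{Q\in\cS}\alpha(Q)^{1/p}\beta(Q)^{1/p'}\lesssim\rho^{a/p+b/p'}.
\end{equation}
This is Theorem \ref{thm:cond} for $m=\infty$. From now on we assume $m<\infty$.

\subsection{Counting changes of shape}

For positive definite matrices put
\[
\Delta(A,B)=|AB^{-1}|\,|BA^{-1}|.
\]
This quantity is symmetric, is unchanged by scalar factors, and satisfies $\Delta(A,C)\le\Delta(A,B)\Delta(B,C)$.

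Given $\cT\subseteq\cS$ and $K>1$, we select $\cR_U(\cT,K)\subseteq\cT$ from the top down. The roots of $\cT$ are selected. Any other cube $Q\in\cT$ is selected if $\Delta(U_Q,U_P)>K$, where $P$ is the smallest selected cube strictly containing $Q$. We define $\cR_\Sigma(\cT,K)$ in the same way from the matrices $\Sigma_Q$.

\begin{lem}\label{lem:shape}
There is a constant $K_0\ge e$ with the following property. For $K\ge K_0$, the collection $\cR_U(\cT,K)$ is $C(1+m/\log K)$-Carleson for every $u_e$. The same holds for $\cR_\Sigma(\cT,K)$ and every $\sigma_e$.
\end{lem}

\begin{proof}
By symmetry it is enough to treat $\cR=\cR_U(\cT,K)$. Fix a unit vector $e$ and put $A_Q=(\mu(Q)/u_e(Q))^{1/b}U_Q$, so that
\[
|A_Q\xi|^b\simeq u_\xi(Q)/u_e(Q).
\]
For unit vectors $\xi$, the ratio $|V\xi|/|Ve|$ lies between $\kappa(W)^{-1/p}$ and $\kappa(W)^{1/p}$. Hence there is a constant $C_1$ for which
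\[
\Psi_Q:=\log\det A_Q+C_1m\in[0,2C_1m].
\]

Let $Q$ run over the $\cR$-children of $P\in\cR$, and put $s_Q=|A_QA_P^{-1}|$. If $\xi_1,\dots,\xi_d$ are the columns of $A_P^{-1}$, then
\[
\sum_Qu_e(Q)s_Q^b\lesssim\sum_{i=1}^d\sum_Qu_{\xi_i}(Q)\le\sum_{i=1}^du_{\xi_i}(P)\lesssim u_e(P).
\]
The largest singular value of $A_QA_P^{-1}$ is $s_Q$, and the smallest is less than $s_Q/K$. Thus
\[
\Psi_Q\le\Psi_P+d\log s_Q-\log K\le\Psi_P+ds_Q^b-\log K .
\]
Multiplying by $u_e(Q)$ and summing, we find
\[
\sum_Qu_e(Q)\Psi_Q+\log K\sum_Qu_e(Q)\le u_e(P)\Psi_P+C_2u_e(P).
\]
Now fix $P_0\in\cR$ and sum over all $P\in\cR$ with $P\subseteq P_0$. If $N$ is the sum of $u_e(P)$ over these cubes, the result is
\[
(N-u_e(P_0))\log K\le2C_1m\,u_e(P_0)+C_2N .
\]
The lemma follows once $\log K_0\ge2C_2$.
\end{proof}

For $\cR\subseteq\cS$, let $\cR^{(\ell)}=\bigcup_{P\in\cR}\cS(P)$, with $\cS(P)$ as in Lemma \ref{lem:embed}. Then
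\begin{equation}\label{eq:thick}
\cR\text{ is }M\text{-Carleson for }\nu\quad\Longrightarrow\quad\cR^{(\ell)}\text{ is }\ell(M+1)\text{-Carleson for }\nu .
\end{equation}
Indeed, a cube of $\cR^{(\ell)}$ inside $P_0\in\cS$ belongs either to $\cS(P_0)$ or to $\cS(P)$ for some $P\in\cR$ with $P\subseteq P_0$.

\subsection{Proving the matrix weighted bound}

\begin{proof}[Proof of Theorem \ref{thm:cond}]
Put
\[
\zeta=\frac1a+\frac1b,\qquad\ell=\lceil C_0(1+\log\rho)\rceil,\qquad K=2^{\ell\zeta/4}.
\]
The constant $C_0$ will be chosen large, and in particular so that $K\ge K_0$. Note that every fixed power of $\ell$ is $\lesssim\rho^{a/p}$.

\medskip\noindent\textbf{Step 1. Blocks of generations.}
Let $\cT$ consist of the cubes of $\cS$ whose generation is a multiple of $\ell$. The \emph{blocks} $\cS(P)$, $P\in\cT$, partition $\cS$. If $P\in\cT$ is not a root, let $\hat P$ be its $\cT$-parent. We partition each $P\in\cT$ as in Lemma \ref{lem:embed}(2), so that $D_P=\bar\alpha(P)-\alpha(P)$.

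Call $P\in\cT$ \emph{new for $f$} if it is a root or if
\[
\bar\alpha(P)>4\pi_{\hat P}(P)\alpha(\hat P).
\]
In the second case, either $\bar\alpha(P)\le2D_P$, or else $\bar\alpha(P)<2\alpha(P)$ and $P$ is unbalanced in the partition of $\hat P$. So Lemma \ref{lem:defect} and \eqref{eq:tele} give
\begin{equation}\label{eq:new}
\sum_{P\text{ new for }f}\bar\alpha(P)\lesssim1 .
\end{equation}
Cubes \emph{new for $g$} are defined in the same way, using $\beta$ and $\pi'$. We now estimate the contributions to $\Lambda_\cS(f,g)$ of three kinds of blocks.

\medskip\noindent\textbf{Step 2. Blocks whose top cube is new.}
By symmetry, it suffices to treat the blocks $\cS(P)$ with $P$ new for $f$. Let $\cS_1=\cR_U(\cS,K_0)^{(\ell)}$. By Lemma \ref{lem:shape}, \eqref{eq:thick} and \eqref{eq:carl}, this collection is $C\min\{\ell m,\rho^b\}$-Carleson for every $u_e$.

Consider first the cubes of our blocks that belong to $\cS_1$. By \eqref{eq:new} and Lemma \ref{lem:embed}(2), the sum of $\alpha$ over them is $\lesssim\ell$. By Lemma \ref{lem:embed}(1), the sum of $\beta$ over them is $\lesssim\ell\min\{m,\rho^b\}$. In view of \eqref{eq:crude}, they contribute at most a multiple of
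\[
\rho\,\ell\min\{m,\rho^b\}^{1/p'}.
\]
If $m\ge\ell^p$, then $\ell\lesssim\min\{m,\rho^a\}^{1/p}$. If $m<\ell^p$, the displayed quantity is at most $\rho\ell^p\lesssim\rho^{1+\gamma}$. In both cases it is $\lesssim\Phi(\rho,m)$.

Now let $Q\in\cS(P)\setminus\cS_1$. No selected cube lies between $Q$ and $P$. So $Q$ and $P$ have the same smallest selected ancestor, and $\Delta(U_Q,U_P)\le K_0^2$. Put
\[
v=|U_PV^{-1}|^{-1},\qquad\lambda_Q=|U_QU_P^{-1}|.
\]
The scalar weight $v$ depends only on $P$, and $v|U_P\xi|\le|V\xi|$ for all $\xi$. Consequently
\begin{equation}\label{eq:v}
\av{v}_{b,Q}\lesssim\lambda_Q,\qquad\av{v^{-1}}_{a,Q}\simeq|U_P\Sigma_Q|\le|U_PU_Q^{-1}||U_Q\Sigma_Q|\lesssim\rho/\lambda_Q .
\end{equation}

Let $\alpha^P$ be the energy associated, in dimension one, with the function $|U_Pf|$ and with $v$ in place of $V$:
\[
\alpha^P(Z)=\big(\|U_Pf\|_{L^{p_0}(Z)}/\|v^{-1}\|_{L^a(Z)}\big)^p .
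\]
Testing $\alpha(Z)$ with the columns of $U_P$ shows that $\alpha^P(Z)\lesssim\alpha(Z)$. Lemma \ref{lem:embed}(2), applied to $\alpha^P$, therefore gives
\begin{equation}\label{eq:leak}
\sum_{Q'\in\cS(P)}\varepsilon_{Q'}\,\alpha^P(Q')\lesssim\bar\alpha(P),\qquad\text{where }\ \varepsilon_{Q'}=\frac{\int_{E_{Q'}}v^{-a}\,d\mu}{\int_{Q'}v^{-a}\,d\mu}.
\end{equation}

Use \eqref{eq:pair} with $B=U_P$, the bound $|U_P^{-1}g|\le\lambda_Q|U_Q^{-1}g|$, and \eqref{eq:bodies} and \eqref{eq:v}. We obtain
\[
\Lambda_Q(f,g)\lesssim\rho\,\alpha^P(Q)^{1/p}\beta(Q)^{1/p'}.
\]
For every $e$ we have $u_e(E_Q)\ge|U_Pe|^b\int_{E_Q}v^b\,d\mu$ and $u_e(Q)\lesssim\mu(Q)\lambda_Q^b|U_Pe|^b$. Thus
\[
\int_{E_Q}v^b\,d\mu\lesssim\mu(Q)\lambda_Q^b\,\pi_Q'(E_Q).
\]
Lemma \ref{lem:scalar}, with $\sigma=\av{v^{-a}}_Q$ and $u=C\lambda_Q^b$, now yields $1\lesssim\rho^\gamma\varepsilon_Q^{1/p}\pi_Q'(E_Q)^{1/p'}$. Hence
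\[
\Lambda_Q(f,g)\lesssim\rho^{1+\gamma}\big(\varepsilon_Q\alpha^P(Q)\big)^{1/p}\big(\pi_Q'(E_Q)\beta(Q)\big)^{1/p'}.
\]
Sum over these $Q$ and over all $P$ that are new for $f$. By H\"older's inequality, \eqref{eq:leak}, \eqref{eq:new} and Lemma \ref{lem:embed}(3) for $\beta$, the total is $\lesssim\rho^{1+\gamma}$.

\medskip\noindent\textbf{Step 3. Blocks in which both shapes have changed.}
Consider the $P\in\cT$ with
\begin{equation}\label{eq:both}
\Delta(U_P,U_{\hat P})>K^2\qquad\text{and}\qquad\Delta(\Sigma_P,\Sigma_{\hat P})>K^2 .
\end{equation}
The matrix $U_{\hat P}$ is within $\Delta$-distance $K$ of that of the smallest cube of $\cR_U(\cT,K)$ containing $\hat P$. So $P\in\cR_U(\cT,K)$, and likewise $P\in\cR_\Sigma(\cT,K)$.

Since $\log K\simeq\ell$, Lemma \ref{lem:shape} and \eqref{eq:thick} show that the union of these blocks is $C(\ell+m)$-Carleson for every $u_e$ and every $\sigma_e$. By \eqref{eq:carl}, \eqref{eq:crude} and Lemma \ref{lem:embed}(1), they contribute at most a multiple of
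\[
\rho\min\{\ell+m,\rho^a\}^{1/p}\min\{\ell+m,\rho^b\}^{1/p'}.
\]
This is $\lesssim\Phi(\rho,m)$ if $m\ge\ell$, and it is $\lesssim\rho\ell\lesssim\rho^{1+\gamma}$ otherwise.

\medskip\noindent\textbf{Step 4. The remaining blocks.}
Now $P$ is new for neither function, and \eqref{eq:both} fails. Write
\[
\pi=\pi_{\hat P}(P),\qquad\pi'=\pi'_{\hat P}(P),\qquad\delta=\mu(P)/\mu(\hat P).
\]
By \eqref{eq:crude} and Lemma \ref{lem:embed}(2),
\begin{equation}\label{eq:passive}
\sum_{Q\in\cS(P)}\Lambda_Q(f,g)\lesssim\rho\,\ell\,\bar\alpha(P)^{1/p}\bar\beta(P)^{1/p'}
\lesssim\rho\,\ell\,\pi^{1/p}(\pi')^{1/p'}\alpha(\hat P)^{1/p}\beta(\hat P)^{1/p'}.
\end{equation}
By symmetry we may assume that $\Delta(\Sigma_P,\Sigma_{\hat P})\le K^2$. The factorization
\[
U_PU_{\hat P}^{-1}=(U_P\Sigma_P)(\Sigma_P^{-1}\Sigma_{\hat P})(\Sigma_{\hat P}^{-1}U_{\hat P}^{-1}),
\]
together with \eqref{eq:red} and \eqref{eq:redlow}, gives $|U_PU_{\hat P}^{-1}|\lesssim\rho|\Sigma_{\hat P}\Sigma_P^{-1}|$. Therefore
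\[
\pi^{1/a}(\pi')^{1/b}\lesssim\delta^\zeta\,|\Sigma_P\Sigma_{\hat P}^{-1}|\,|U_PU_{\hat P}^{-1}|\lesssim\rho K^2\delta^\zeta .
\]
With $\theta=\min\{a/p,b/p'\}$, it follows that
\[
\pi^{1/p}(\pi')^{1/p'}\lesssim(\rho K^2)^\theta\,\pi^{1/p-\theta/a}(\pi')^{1/p'-\theta/b}\delta^{\theta\zeta}.
\]
The exponents of $\pi,\pi',\delta$ on the right are nonnegative and add up to $1$. Over the $\cT$-children of a fixed $\hat P$ we have $\sum\pi\le1$, $\sum\pi'\le1$ and $\sum\delta\le2^{-\ell}$. So by H\"older's inequality,
\[
\sum\pi^{1/p}(\pi')^{1/p'}\lesssim(\rho K^22^{-\ell\zeta})^\theta=(\rho\,2^{-\ell\zeta/2})^\theta ,
\]
where the sum runs over the children of $\hat P$ considered in this step. Insert this into \eqref{eq:passive}, sum over $\hat P$, and use \eqref{eq:old}. The remaining blocks contribute at most a multiple of
\[
\rho\,\ell\,(\rho\,2^{-\ell\zeta/2})^\theta\rho^{a/p+b/p'},
\]
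which is $\lesssim\rho$ when $C_0$ is large enough. This concludes the proof.
\end{proof}

\section{Sharpness of the estimates}\label{sec:sharp}

We prove Theorem \ref{thm:sharp} by treating the two terms of $\Phi(R,m)$ separately. We write $\mathcal H$ for the Hilbert transform.

\subsection{The scalar term}

Power weights suffice here, as in \cite{BFP}. Let $\delta=R^{-b}$ and $V=v\,\mathrm{Id}$, where $v(x)=|x|^{-(1-\delta)/b}$. Then $[W]_1\simeq R$ and $\kappa(W)=1$. Take $\cS=\{[0,2^{-k}):k\ge0\}$, and let $f$ and $g$ be a fixed unit vector times
\[
v^{-1}x^{-(1-\delta)/p}\1_{(0,1)}\qquad\text{and}\qquad v\,x^{-(1-\delta)/p'}\1_{(0,1)}=x^{-(1-\delta)/q_0'}\1_{(0,1)},
\]
respectively. The product of their norms is $\delta^{-1}$, while
\[
\Lambda_\cS(f,g)\gtrsim\delta^{-1/q_0'}\sum_{k\ge0}2^{-k\delta}\simeq\delta^{-1}R^{1+b/p'}.
\]
If $(p_0,q_0)=(1,\infty)$, reflect $f$ to the negative half-line. The pairing of its Hilbert transform with $g$ is $\frac1\pi\iint f(y)\cdot g(x)(x+y)^{-1}\,dy\,dx\gtrsim\Lambda_\cS(f,g)$. By symmetry one also obtains $R^{1+a/p}$. This gives the term $R^{1+\gamma}$.

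If $m\le\log R$, the second term of $\Phi(R,m)$ is $\lesssim R^{1+\gamma}$. So we may assume from now on that $m\ge\log R$.

\subsection{The matrix term}

We take $d=2$. For larger $d$ one adds an identity block. Put
\[
N_1=\min\{m,R^a\},\qquad N_2=\min\{m,R^b\},\qquad n=\lceil\max\{N_1,N_2\}\rceil .
\]
Fix a power of two $L\ge16$ such that $q=L/2$ satisfies $(q/e)^{-1/a-1/b}\le1/4$. It depends only on the exponents.

\medskip\noindent\textbf{The weight.}
The interval $[0,1)$ has level $0$. Each interval $I$ of level $k<2n$ contains two intervals $I_-,I_+$ of level $k+1$ and length $|I|/L$. Their left endpoints lie at one quarter and at three quarters of $I$. Let $\Gamma_I$ be the gap between them. These intervals form a $\frac12$-sparse collection $\cS$ of dyadic intervals, and those of level $k$ have total length $q^{-k}$.

Let $\tau(x)$ be the highest level of an interval containing $x$, with $\tau=0$ outside $[0,1)$. Define
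\[
\lambda_i=qe^{-1/N_i},\qquad v_1=\lambda_1^{-\tau/a},\qquad v_2=\lambda_2^{\tau/b},\qquad
\delta_k=R\,(N_1\lambda_1^k)^{-1/a}(N_2\lambda_2^k)^{-1/b}.
\]
Then $\lambda_i>1$ and $\delta_{k+1}\le\delta_k/4$. Set
\[
h=\sum_{k<2n}\delta_k\sum_{I\text{ of level }k}(\1_{I_+}-\1_{I_-}),\qquad
V_0=\begin{pmatrix}v_1&0\\v_2h&v_2\end{pmatrix},\qquad V=(V_0^*V_0)^{1/2},\qquad W=V^p .
\]
The entries of $V_0$ and $V_0^{-1}$ are at most $2Rq^{2n}$ in modulus. Hence $\log\kappa(W)\lesssim n+\log R\lesssim m$.

\medskip\noindent\textbf{The Muckenhoupt condition.}
We have
\begin{equation}\label{eq:entries}
|V(x)V(y)^{-1}|=|V_0(x)V_0(y)^{-1}|\le\frac{v_1(x)}{v_1(y)}+\frac{v_2(x)}{v_2(y)}+\frac{v_2(x)|h(x)-h(y)|}{v_1(y)} .
\end{equation}
Let $J$ be any interval and $k=\min_J\tau$. If $k\ge1$, then $J$ lies in a single interval of level $k$. So in all cases $h$ oscillates by at most $3\delta_k$ on $J$, and $J$ meets at most two intervals of level $k+1$.

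If $J$ meets an interval of level $k+2$, it also contains a point outside the parent of that interval. Then $|J|\ge L^{-k-1}/8$. Whether or not this happens, it follows that
\[
|\{x\in J:\tau(x)\ge k+i\}|\lesssim q^{-i}|J|\qquad(i\ge0).
\]
Summing geometric series, we get
\[
\av{v_1^{-a}}_J\lesssim N_1\lambda_1^k,\qquad\av{v_2^b}_J\lesssim N_2\lambda_2^k .
\]
On $J$ we also have $v_1\le\lambda_1^{-k/a}$ and $v_2^{-1}\le\lambda_2^{-k/b}$. The three terms of \eqref{eq:entries} thus contribute at most multiples of $N_1^{1/a}$, $N_2^{1/b}$ and $R$ to \eqref{eq:char}. Therefore $[W]_1\lesssim R$.

\medskip\noindent\textbf{The lower bound.}
Let $\Gamma$ be the union of the gaps $\Gamma_I$, and put $F=q^{\tau/p}\1_\Gamma$ and $G=q^{\tau/p'}\1_\Gamma$. Define
\[
\tilde f=F/v_1,\qquad\tilde g=v_2G,\qquad f=\tilde f\,(1,-h),\qquad g=\tilde g\,(h,1).
\]
Then $V_0f=(F,0)$ and $g=V_0^*(0,G)$. So $\|Vf\|_{L^p}\|V^{-1}g\|_{L^{p'}}=\|F\|_{L^p}\|G\|_{L^{p'}}\simeq n$. Moreover,
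\[
f(y)\cdot g(x)=(h(x)-h(y))\,\tilde f(y)\tilde g(x).
\]

Let $I$ have level $k<n$. On $I_+\times I_-$ we have $h(x)-h(y)\ge\delta_k$. Since $p_0/p+p_0/a=1$ and $2n-1-k\ge N_1$,
\[
\av{\tilde f\1_{I_-}}_{p_0,I}^{p_0}\simeq\big(q^{k/p}\lambda_1^{k/a}\big)^{p_0}\sum_{i=1}^{2n-1-k}e^{-ip_0/(aN_1)}\simeq\big(q^{k/p}\lambda_1^{k/a}\big)^{p_0}N_1 .
\]
In the same way, $\av{\tilde g\1_{I_+}}_{q_0',I}\simeq q^{k/p'}\lambda_2^{k/b}N_2^{1/q_0'}$. In the definition of the two convex bodies, choose nonnegative norming functions supported on $I_-$ and $I_+$. This gives
\begin{equation}\label{eq:lower}
\Lambda_I(f,g)\ge|I|\,\delta_k\av{\tilde f\1_{I_-}}_{p_0,I}\av{\tilde g\1_{I_+}}_{q_0',I}\simeq2^{-k}R\,N_1^{1/p}N_2^{1/p'} .
\end{equation}
There are $2^k$ intervals of level $k$. Summing over $k<n$ and dividing by $n$, we obtain
\[
\|\Lambda_\cS\|_W\gtrsim R\,N_1^{1/p}N_2^{1/p'} .
\]

Finally, let $(p_0,q_0)=(1,\infty)$. The function $h$ is constant on each gap, and distinct gaps are at positive distance. Hence
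\[
\int\mathcal Hf\cdot g\,dx=\frac1\pi\iint\frac{h(x)-h(y)}{x-y}\,\tilde f(y)\tilde g(x)\,dy\,dx .
\]
Because $\delta_{k+1}\le\delta_k/4$, the function $h$ is nondecreasing on $\Gamma$, so the integrand is nonnegative. The sets $I_+\times I_-$ are pairwise disjoint, and on each of them the quotient is at least $\delta_k/|I|$. The double integral is thus at least the sum of the middle terms in \eqref{eq:lower}. We conclude that $\|\mathcal H\|_{L^p(W)}\gtrsim RN_1^{1/p}N_2^{1/p'}$. This proves Theorem \ref{thm:sharp}.\qed

\subsection{An open question on the constant in the hierarchy}

The constant in Theorem \ref{thm:hier} must blow up as $t\to1$. To see this, note that
\[
|V(x)^tV(y)^{-t}|\le\big(|V(x)||V(y)^{-1}|\big)^{t-1}|V(x)V(y)^{-1}|\le\kappa(W)^{(t-1)/p}|V(x)V(y)^{-1}|^t .
\]
So $[W]_t\le\kappa(W)^{(t-1)/p}[W]_1$. Take $p=a=b=2$ and $m=R^2=(t-1)^{-1}$ in Theorem \ref{thm:sharp}. The resulting weight has
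\[
[W]_t\lesssim R,\qquad\|\mathcal H\|_{L^2(W)}\gtrsim(t-1)^{-1/2}R^2 .
\]
The best constant in Theorem \ref{thm:main}(2) therefore lies between multiples of $(t-1)^{-1/2}$ and $(t-1)^{-1}$ as $t\to1$. We have not determined its exact order.

\end{document}
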